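\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\C{{\mathbb C}}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\ty}[1]{\mathsf{#1}}

\title[Flexible Kokotsakis polyhedra: a short proof]{A short proof of the
classification of flexible Kokotsakis polyhedra with quadrangular base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Kokotsakis polyhedron with quadrangular base consists of a quadrilateral
and eight faces hinged around it. Izmestiev sorted the flexible ones into
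eight classes. We give a short self-contained proof of this classification.
It treats the equations at two adjacent vertices as a linear system of size
two. The proof also corrects the list: the conjugate-modular class is empty,
and the class of chimeras needs one more family, of which we give an explicit
member.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kokotsakis polyhedra}
Take a convex planar quadrilateral, called the \emph{base}. Hinge a
quadrangular side face to each of its edges, and close the gap at each vertex
with a triangle. This surface of nine rigid faces is a \emph{Kokotsakis
polyhedron with quadrangular base}. Its four interior vertices impose four
equations on the four dihedral angles at the base, so it moves only in
exceptional cases. The first such cases were found by Sauer and Graf
\cite{SG31} and by Kokotsakis \cite{Kok33}. Izmestiev \cite{Izm} sorted the
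flexible polyhedra into eight classes, each given by explicit conditions on
the planar angles.

We give a new proof of his theorem, including the explicit conditions. Our
statement differs from his in two ways. First, two items of his list are not
needed: the conjugate-modular class and the orthodiagonal antiinvolutive type.
Second, the class of chimeras has to be enlarged by one family. Without this
addition the theorem is false, as Example \ref{exl:Landen} shows. All
references to \cite{Izm} are to the arXiv version of November 2014.

\subsection{Linear equations and a common parameter}
The proof in \cite{Izm} classifies involutive and reducible pairs of adjacent
vertices by means of their parametrizations. It then goes through the possible
degrees of the maps in a diagram of thirteen Riemann surfaces. Two
observations replace most of this work.

First, if $z$ is the tangent of half a dihedral angle, then both equations
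involving $z$ are linear in $(z,z^{-1})$. Either they coincide or Cramer's
rule applies. This leads in a few lines to five kinds of pairs of adjacent
vertices (Lemma \ref{lem:Coupling}).

Second, the real motion of a vertex has a canonical parameter, unless its two
variables are directly or inversely proportional (Lemma \ref{lem:Clock}).
Eleven items of Izmestiev's list merge into the single case where all
vertices share this parameter.

Apart from elementary field theory, we use the addition theorem for $\sn$
and, in Section \ref{sec:Last}, textbook facts about automorphisms of Riemann
surfaces. No computer algebra is involved.

\subsection{Related work}
The equation of a vertex, and the elimination of the common variable from two
such equations, go back to Bricard \cite{Bri97}. Darboux \cite{Dar79}
parametrized quadrilaterals by elliptic functions, and Gaifullin \cite{Gai14}
used shifts of such functions to describe flexible cross-polytopes. Comparing
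the two relations between a pair of opposite dihedral angles is the approach
of Karpenkov \cite{Kar10}, Stachel \cite{Sta10} and Nawratil
\cite{Naw11,Naw12}. From \cite{Izm} we take the types of quadrilaterals, their
normal forms, switching, and the idea of letting two involutions act on a
branch set. None of the results of these papers is assumed.

Liu, Ouyang and Michels \cite{LOM24} sort pairs of adjacent vertices by the
degrees of field extensions, as we do in part of Lemma \ref{lem:Coupling}.
They allow non-planar faces but exclude deltoids. Liu \cite{Liu26} treats
non-planar meshes in which all vertices are isograms or deltoids. The family
added here mixes deltoids with vertices of neither of these types, and so lies
outside both papers. We know of no earlier appearance of it.

Erofeev and Ivanov \cite{EI20} observed that the orthodiagonal antiinvolutive
polyhedra are equimodular. This suggested that the last case of our proof
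should end in a contradiction rather than in a family.

\subsection{Organization of the paper}
Section \ref{sec:Prelim} fixes the notation, and Section \ref{sec:List} states
the classification. Sections \ref{sec:One} and \ref{sec:Two} treat one vertex
and two adjacent vertices. Section \ref{sec:Proof} proves the Main Theorem.

\section{Notation and preliminaries}
\label{sec:Prelim}

\subsection{The equations of a polyhedron}
Number the vertices of the base $1,2,3,4$. Let
$\alpha_j,\beta_j,\gamma_j,\delta_j\in(0,\pi)$ be the planar angles at the
vertex $j$ in cyclic order. Here $\delta_j$ lies in the base, and $\alpha_j$
lies in the side face at the edge $12$ or $34$. These angles are the sides of
a spherical quadrilateral $Q_j$. Let $z,w_2,u,w_1$ be the tangents of half the
oriented exterior dihedral angles at the edges $12,23,34,41$. Each
quadrilateral relates two of these \emph{variables}:
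\[
Q_1\colon (z,w_1),\qquad Q_2\colon (z,w_2),\qquad
Q_3\colon (u,w_2),\qquad Q_4\colon (u,w_1).
\]
The pairs $w_1,w_2$ and $z,u$ are called \emph{opposite}. For a single
quadrilateral $Q$ we drop the index and call its variables $z=\tan\frac\phi2$
and $w=\tan\frac\psi2$. They satisfy Bricard's equation, derived in Section
\ref{sec:Discr}:
\begin{equation}
\label{eqn:Bricard}
a\,zw+b\,\frac zw+c\,\frac wz+\frac d{zw}=1,
\end{equation}
where the matrix
$N=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$ equals
\[
\frac1{4\sin\alpha\sin\gamma}
\begin{pmatrix}
\cos\beta-\cos(\delta-\alpha-\gamma)&\cos\beta-\cos(\delta-\alpha+\gamma)\\
\cos\beta-\cos(\delta+\alpha-\gamma)&\cos\beta-\cos(\delta+\alpha+\gamma)
\end{pmatrix}.
\]
Exchanging $z$ and $w$ amounts to exchanging $\alpha$ and $\gamma$. Expanding
the cosines gives
\begin{equation}
\label{eqn:Det}
\det N=\frac{\cos\beta\cos\delta-\cos\alpha\cos\gamma}{4\sin\alpha\sin\gamma},
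\qquad a-b-c+d=\cos\delta .
\end{equation}

\subsection{Flexions}
The admissible dihedral angles form a real algebraic subset of a
four-dimensional torus. The polyhedron is \emph{flexible} if this set contains
a non-constant path. It then contains a non-constant analytic arc. We fix such
an arc, shorten it whenever convenient, and call it the \emph{flexion}. The
flexion is \emph{trivial} if one of the variables is constant on it.

Unless stated otherwise, the flexion is non-trivial. The variables are then
non-constant real analytic functions. They generate a field
$F=\C(z,u,w_1,w_2)$ of transcendence degree one. Let $F_j$ be the subfield
generated by the two variables of $Q_j$.

\emph{The equation} of two variables $x,y$ is the irreducible polynomial
relation between them, which is unique up to a constant factor. We allow
ourselves to write it with monomial denominators. Its degree in $y$ is
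$[\C(x,y):\C(x)]$, and any relation of the same bidegree is proportional to
it. We call $x$ and $y$ \emph{linearly related} if $x^{\pm1}=\kappa y$ for a
constant $\kappa$.

\subsection{Switching}
Reverse the directions of the two edges that leave the base along one side
face. At both vertices concerned, this replaces $\alpha,\beta$ or
$\gamma,\beta$ by their supplements. It replaces the variable $x$ of that face
by $-1/x$ and keeps the other variables. This operation is called
\emph{switching} $x$. It preserves flexibility.

\subsection{Types of quadrilaterals and their parameters}
\begin{dfn}
A quadrilateral is
\begin{itemize}
\item an \emph{isogram} if $a=d=0$ or $b=c=0$;
\item a \emph{deltoid with apex $z$} (\emph{with apex $w$}) if it is not an
isogram and a row (a column) of $N$ vanishes;
\item \emph{conic} if exactly one entry of $N$ vanishes;
\item \emph{elliptic} if no entry of $N$ vanishes.
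\end{itemize}
\end{dfn}

These cases are exhaustive. Put
$\sigma=\frac12(\alpha+\beta+\gamma+\delta)$, $\bar\alpha=\sigma-\alpha$, and
so on. The sines of $\bar\alpha,\dots,\bar\delta$ are non-zero by the proof of
Lemma \ref{lem:Discr}. Hence $a,b,c,d$ vanish exactly when, respectively,
\[
\alpha+\gamma=\beta+\delta,\qquad \alpha+\beta=\gamma+\delta,\qquad
\alpha+\delta=\beta+\gamma,\qquad \sigma=\pi .
\]
So these are the types of \cite{Izm}, except that our isograms and deltoids
include the antiisograms and antideltoids.

For an isogram, \eqref{eqn:Bricard} gives $z=\kappa w$ with
$b\kappa+c/\kappa=1$, or $z^{-1}=\kappa w$ with $d\kappa+a/\kappa=1$.

A quadrilateral is \emph{orthodiagonal} if
$\cos\alpha\cos\gamma=\cos\beta\cos\delta$. By \eqref{eqn:Det}, this means
that \eqref{eqn:Bricard} can be written as
\begin{equation}
\label{eqn:Ortho}
G(z)H(w)=\nu,\qquad
G\in\Bigl\{z+\frac\lambda z,\ z,\ \frac1z\Bigr\},\quad
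H\in\Bigl\{w+\frac\mu w,\ w,\ \frac1w\Bigr\},
\end{equation}
with non-zero real $\lambda,\mu,\nu$. Every deltoid is orthodiagonal.
Finally, put
\begin{equation}
\label{eqn:Mpq}
\begin{gathered}
M=\frac{\sin\alpha\sin\beta\sin\gamma\sin\delta}
{\sin\bar\alpha\sin\bar\beta\sin\bar\gamma\sin\bar\delta},\\
p^2=\frac{\sin\alpha\sin\delta}{\sin\bar\alpha\sin\bar\delta}-1,\qquad
q^2=\frac{\sin\gamma\sin\delta}{\sin\bar\gamma\sin\bar\delta}-1 .
\end{gathered}
\end{equation}

\begin{thm}
\label{thm:Normal}
Switching brings every quadrilateral to one of the following normal forms.
\begin{itemize}
\item[$\ty I$:] an isogram with $z=\kappa w$.
\item[$\ty D$:] a deltoid with $z=p\sin t$, $w=qe^{it}$. Then
$w+\mu/w=\nu z$, where $\mu=-q^2$ and $\nu=2iq/p$.
\item[$\ty D'$:] a deltoid with $z=pe^{it}$, $w=q\sin t$. Then
$z+\lambda/z=\nu w$, where $\lambda=-p^2$ and $\nu=2ip/q$.
\item[$\ty C$:] a conic quadrilateral with $z=p\sin t$, $w=q\sin(t+t_0)$.
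\item[$\ty E$:] an elliptic quadrilateral with $z=p\sn t$, $w=q\sn(t+t_0)$,
where the modulus satisfies $k^2=1-M$, $\ 0\ne k^2<1$.
\end{itemize}
An \emph{amplitude} $p$ or $q$ in front of $\sin$ or $\sn$ satisfies
\eqref{eqn:Mpq}, and its sign may be chosen freely. The \emph{shift} $t_0$ is
then determined, up to sign and periods, by $\sn^2t_0=-d/(bp^2)$ and
$\cn t_0\dn t_0=q/(2bp)$, with $k=0$ in the conic case.
\end{thm}

The proof is in Section \ref{sec:Clocks}. For $M>1$, Izmestiev uses $\cn$ with
modulus $\sqrt{1-1/M}$. That function is our $\sn$ after an affine change of
the argument.

We also write $\ty O$ for an elliptic orthodiagonal quadrilateral, and
$\bar{\ty D}$, $\bar{\ty D}'$ for the deltoids $w+\mu/w=\nu/z$ and
$z+\lambda/z=\nu/w$.

\section{The list of flexible polyhedra}
\label{sec:List}

\begin{mainthm}
Up to switching and renumbering the vertices, every flexible Kokotsakis
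polyhedron with quadrangular base is of one of the following types:
\begin{enumerate}
\item orthodiagonal;
\item isogonal;
\item equimodular;
\item linear compound;
\item linearly conjugate;
\item chimera;
\item trivial.
\end{enumerate}
\end{mainthm}

The types are defined below. A word such as $\ty{DCCD}$ gives the forms of
$Q_1,Q_2,Q_3,Q_4$, and $t_j$ is the shift of $Q_j$. Conditions on amplitudes
and shifts have to hold for some choice allowed by Theorem \ref{thm:Normal}.
In comparing them with \cite{Izm}, note that Izmestiev fixes the signs of the
amplitudes, often picks another representative modulo switching, and writes
$\xi$ or $\zeta$ for the constant $\nu$ of a deltoid. We correct some
misprints without comment.

\subsection{Orthodiagonal type}
\label{sec:Ortho}
All $Q_j$ are orthodiagonal, and
\[
G_1=G_2,\quad G_3=G_4,\quad H_1=H_4,\quad H_2=H_3,\quad
\nu_1\nu_3=\nu_2\nu_4 .
\]
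By \eqref{eqn:Det} we have $\cos\delta_j=-G_j(i)H_j(i)/\nu_j$. Hence
$\cos\delta_1\cos\delta_3=\cos\delta_2\cos\delta_4$, as in
\cite[\S3.1.1]{Izm}.

\subsection{Isogonal type}
The word is $\ty{IIII}$, and $\kappa_1\kappa_3=\kappa_2\kappa_4$; see
\cite[\S3.2]{Izm}.

\subsection{Equimodular type}
\label{sec:Equi}
The word is $\ty{EEEE}$ or $\ty{CCCC}$, all $M_j$ are equal, and
\[
p_1=p_2,\quad q_2=q_3,\quad p_3=p_4,\quad q_4=q_1,\quad t_1-t_2+t_3-t_4=0 .
\]
If the shifts are chosen in advance, as in \cite[\S3.3]{Izm}, the last
condition says that one of the sums $t_1\pm t_2\pm t_3\pm t_4$ is a period.

\subsection{Linear compounds}
\label{sec:LinComp}
The pair $(Q_1,Q_2)$ is \emph{linear with factor $\rho$} in two cases:
\begin{itemize}
\item both are isograms, with the same exponent of $z$ and
$\rho=\kappa_2/\kappa_1$;
\item neither is an isogram, and the substitution $w_1=\rho w_2$ turns the
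equation of $Q_1$ into that of $Q_2$. Their normal forms then have the same
letter and the same $M,p,t_0$, while $q_1/q_2=\rho^{\pm1}$.
\end{itemize}
The five letters give the five couplings of \cite[\S3.5]{Izm}. In a linear
compound, $(Q_1,Q_2)$ and $(Q_4,Q_3)$ are linear with the same factor.

\subsection{Linearly conjugate types}
\label{sec:LinConj}
The word is $\ty{EIEI}$, $\ty{CICI}$ or $\ty{DID'I}$, and
\[
p_1=\kappa_2q_3,\qquad p_3=\kappa_4q_1 .
\]
For the first two words, also $M_1=M_3$ and $t_1+t_3=0$; see
\cite[\S3.6]{Izm}.

\subsection{Chimeras}
\subsubsection{Izmestiev's chimeras}
The last column gives the section of \cite{Izm}.

\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|l|p{6.6cm}|l}
1&$\ty{CICC}$, $\ty{EIEE}$&
$M_1=M_3=M_4$, $p_1=\kappa_2q_3$, $p_3=p_4$,\newline
$q_1=q_4$, $t_1+t_3=t_4$&3.7.8--9\\ \hline
2&$\ty{DCCD}$&
$p_1=p_2$, $q_2=q_3$, $p_3=p_4$,\newline
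$q_1=q_4e^{i(t_2-t_3)}$&3.7.1\\ \hline
3&$\ty{DICD}$&
$p_1=\kappa_2q_3$, $p_3=p_4$, $q_1=q_4e^{-it_3}$&3.7.7\\ \hline
4&$\ty{DCD'I}$&
$p_1=p_2$, $q_2=q_3$, $p_3=\kappa_4q_1e^{-it_2}$&3.7.4--5\\ \hline
5&$\ty O\bar{\ty D}'\ty{ID}$&
$\lambda_1=\lambda_2$, $\mu_1=\mu_4$, $\nu_1=\kappa_3\nu_2\nu_4$&3.7.2\\ \hline
6&$\ty O\bar{\ty D}'\ty{D'I}$&
$\lambda_1=\lambda_2$, $\kappa_4^2\mu_1=\lambda_3$,
$\kappa_4\nu_1=\nu_2\nu_3$&3.7.3\\ \hline
7&$\ty O\bar{\ty D}'\ty{CD}$&
$\lambda_1=\lambda_2$, $p_3=p_4$, $\mu_1=\mu_4e^{-2it_3}$,\newline
$q_3\nu_1=2iq_4e^{-it_3}\nu_2$&3.7.10\\ \hline
8&$\ty D\bar{\ty D}\ty{EE}$&
$M_3=M_4<1$, $p_3=p_4$,\newline
$s:=\sn^2\tau=\pm1/k$ for $\tau=t_3-t_4$,\newline
$\mu_1=-sq_4^2$, $\mu_2=-sq_3^2$,\newline
$\nu_1\nu_2=-2sq_3q_4\cn\tau\dn\tau$&3.7.6
\end{tabular}
\end{center}

\subsubsection{Landen chimeras}
\label{sec:Landen}
The quadrilaterals $Q_2$ and $Q_4$ are the deltoids
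\[
z+\lambda/z=\nu_2w_2,\qquad w_1+\mu/w_1=\nu_4u .
\]
The quadrilateral $Q_1$ is elliptic, with $d_1=\lambda\mu a_1$ and
$\mu c_1=\lambda b_1$. With $m_\pm=\frac12(a_1\pm b_1/\mu)$, the equation of
$Q_3$ is
\begin{equation}
\label{eqn:Landen}
(1-m_+\nu_2\nu_4\,uw_2)^2=m_-^2\,(\nu_2^2w_2^2-4\lambda)(\nu_4^2u^2-4\mu).
\end{equation}
The curve of $Q_1$ covers that of $Q_3$ twice, as in Landen's transformation.

\begin{exl}
\label{exl:Landen}
Put $\omega=\arctan\sqrt7$ and $\eta=\arccos\frac14$. Choose the angles
$(\alpha_j,\beta_j,\gamma_j,\delta_j)$ as follows:
\begin{align*}
Q_1&=\bigl(\tfrac\pi2,\ \arccos\tfrac27,\ \tfrac\pi2,\ \pi-\eta\bigr),&
Q_2&=\bigl(\pi-\omega,\ \omega,\ \tfrac\pi2,\ \tfrac\pi2\bigr),\\
Q_3&=\bigl(\tfrac\pi2,\ \arccos\tfrac{11}{16},\ \tfrac\pi2,\ \eta\bigr),&
Q_4&=\bigl(\tfrac\pi2,\ \omega,\ \pi-\omega,\ \tfrac\pi2\bigr).
\end{align*}
The $\delta_j$ add up to $2\pi$, so a base with these angles exists. The four
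equations are
\begin{align*}
z^2w_1^2+15z^2+15w_1^2+1&=112\,zw_1,& (z+1/z)\,w_2&=2\sqrt7,\\
15u^2w_2^2+7u^2+7w_2^2+15&=64\,uw_2,& u\,(w_1+1/w_1)&=2\sqrt7 .
\end{align*}
With $z=\tan\frac\phi2$ and $w_1=\tan\frac\psi2$, those of $Q_1,Q_2,Q_4$ read
\[
\sin\phi\sin\psi-\tfrac27=-\tfrac14\cos\phi\cos\psi,\qquad
w_2=\sqrt7\sin\phi,\qquad u=\sqrt7\sin\psi .
\]
They have a curve of real solutions through $\phi=\frac\pi2$,
$\sin\psi=\frac27$. Squaring the first one gives
$16(uw_2-2)^2=(7-u^2)(7-w_2^2)$, which is the equation of $Q_3$. So the
polyhedron is flexible.

Here two elliptic quadrilaterals alternate with two deltoids. Among the
non-trivial types of \cite{Izm}, only the orthodiagonal one allows this
pattern, and $Q_1$ is not orthodiagonal. By Section \ref{sec:Triv}, a trivial
flexion would need $u,w_2\in\{0,\infty\}$, which the equation of $Q_3$
forbids. Thus the polyhedron is missing from the list in \cite{Izm}.
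\end{exl}

The omission comes from \cite[Lemma 5.1]{Izm}, where the branch points common
to two double covers are not removed from the branch set of their fiber
product. That set can be empty, a case not covered in \cite[Lemma 6.3]{Izm}.

\subsection{Trivial types}
\label{sec:Triv}
There are four of them \cite[\S3.8]{Izm}: one, two adjacent, two opposite or
three dihedral angles vary, and the others stay constant. In a quadrilateral
where $\phi$ is constant and $\psi$ varies, we have
\[
\phi=\pi,\ \ \alpha=\delta,\ \ \beta=\gamma\qquad\text{or}\qquad
\phi=0,\ \ \alpha+\delta=\beta+\gamma=\pi .
\]
The same holds with $\phi,\alpha$ and $\psi,\gamma$ exchanged.

\section{Motion of a spherical four-bar linkage}
\label{sec:One}

\subsection{The equation and its discriminant}
\label{sec:Discr}
At a vertex, take the orthonormal frame formed by the base edge with dihedral
angle $\psi$, its outer normal in the base plane, and the normal to the base.
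The two edges outside the base have the unit directions
$(\cos\gamma,\sin\gamma\cos\psi,\sin\gamma\sin\psi)$ and $(X,Y,Z)$, where
\begin{gather*}
X=\cos\alpha\cos\delta-\sin\alpha\sin\delta\cos\phi,\\
Y=-\cos\alpha\sin\delta-\sin\alpha\cos\delta\cos\phi,\qquad
Z=\sin\alpha\sin\phi .
\end{gather*}
They enclose the angle $\beta$, so
\begin{equation}
\label{eqn:Trig}
\cos\beta-X\cos\gamma=\sin\gamma\,(Y\cos\psi+Z\sin\psi).
\end{equation}
Multiplying by $(1+z^2)(1+w^2)/(4zw\sin\alpha\sin\gamma)$ gives
\eqref{eqn:Bricard}. Put
\[
r=\Bigl(az+\frac cz\Bigr)w-\Bigl(bz+\frac dz\Bigr)\frac1w,\qquad
\Delta(z)=1-4\Bigl(az+\frac cz\Bigr)\Bigl(bz+\frac dz\Bigr).
\]
By \eqref{eqn:Bricard}, the two products whose difference is $r$ have sum $1$.
Therefore
\[
r^2=\Delta(z),\qquad \C(z,w)=\C(z,r).
\]
Define $r^*$ and $\Delta^*(w)$ in the same way, with the roles of $z$ and $w$
exchanged.

\begin{lem}
\label{lem:Discr}
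We have $z^2\Delta(z)=h(z^2-A)(1-Bz^2)$ with real constants $h,A,B$. Here $A$
is the number $p^2$ of \eqref{eqn:Mpq}, $AB=1-M<1$, and $h$ is positive and
symmetric in $\alpha,\gamma$.
\end{lem}

\begin{proof}
Regard \eqref{eqn:Trig} as a quadratic equation in $w$. Then $\Delta$ is its
discriminant divided by the square of its middle coefficient. Since
$Y^2+Z^2=1-X^2$,
\begin{align*}
Z^2\sin^2\gamma\cdot\Delta&=(1-X^2)\sin^2\gamma-(\cos\beta-X\cos\gamma)^2\\
&=\bigl(X-\cos(\beta+\gamma)\bigr)\bigl(\cos(\beta-\gamma)-X\bigr).
\end{align*}
As $\Delta=r^2\ge0$, the non-constant function $X$ stays in
$[\cos(\beta+\gamma),\cos(\beta-\gamma)]$. It also stays in
$[\cos(\alpha+\delta),\cos(\alpha-\delta)]$. Hence
\begin{align*}
P&:=\tfrac12\bigl(\cos(\alpha-\delta)-\cos(\beta+\gamma)\bigr)
=\sin\bar\alpha\sin\bar\delta>0,\\
R&:=\tfrac12\bigl(\cos(\beta-\gamma)-\cos(\alpha+\delta)\bigr)
=\sin\bar\beta\sin\bar\gamma>0 .
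\end{align*}
We have $(1+z^2)X=\cos(\alpha+\delta)+z^2\cos(\alpha-\delta)$. So the two
factors above, multiplied by $\frac12(1+z^2)$, are $P(z^2-A)$ and
$R(1-Bz^2)$, with $P(1+A)=\sin\alpha\sin\delta$. Their sum is
$(1+z^2)\sin\beta\sin\gamma$. Setting $z^2=A$ in this identity gives
$1-AB=M>0$. Finally, $h=PR/(\sin\alpha\sin\gamma)^2$.
\end{proof}

\begin{lem}
\label{lem:Degree}
Let $Q$ not be an isogram.
\begin{enumerate}
\item The roots of $\Delta$ in $\C\setminus\{0\}$ are simple. There are four
of them if $Q$ is elliptic, none if $w$ is an apex, and two otherwise.
\item The degree $[\C(z,w):\C(z)]$ is $1$ if $w$ is an apex, and $2$
otherwise.
\item The variables $z,w$ are not linearly related, \eqref{eqn:Bricard} is
their equation, and they determine $N$.
\end{enumerate}
\end{lem}

\begin{proof}
The roots are simple because $AB\ne1$. Their number follows from $hA=4cd$ and
$hB=4ab$. So $\Delta$ is a square only if $w$ is an apex, which gives (2).
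By (2) and its mirror image, the equation of $z,w$ has the same bidegree as
\eqref{eqn:Bricard}, and this is not $(1,1)$. Among the three or more terms of
\eqref{eqn:Bricard}, the term $1$ is singled out by the parity of its degree
in $z$. This fixes the normalization, and hence $N$.
\end{proof}

\begin{rem}
The conditions defining the conjugate-modular class in \cite[\S3.4]{Izm} give
$A_2=1/B_1$, $B_2=1/A_1$ and $A_1B_1<0$. Then
$r_2^2/r_1^2=h_2/(h_1A_1B_1)<0$, which is impossible for a real motion.
Elliptic quadrilaterals allow no trivial flexion either. So this class
contains no flexible polyhedron.
\end{rem}

\subsection{The canonical parameter}
\label{sec:Clocks}
\begin{dfn}
A \emph{clock} for a variable $x$ is an analytic function $t$ on the flexion,
with purely imaginary values, such that
\begin{equation}
\label{eqn:Clock}
(\dd x/\dd t)^2=(A-x^2)(1-Bx^2)
\end{equation}
for some real $A,B$ with $k^2:=AB<1$. We do not distinguish $t$ from
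$\pm t+\const$. Several variables are \emph{synchronous} if they have a common
clock with a common value of $k^2$.
\end{dfn}

If $k\ne0$, the non-constant solutions of \eqref{eqn:Clock} are
$\sqrt A\,\sn(t+\tau,k)$ with $\tau\in\C$. If $k=0$, they are the \emph{sines}
$\sqrt A\sin(t+\tau)$ for $A\ne0$, the reciprocals of sines for $B\ne0$, and
the \emph{exponentials} $\const\cdot e^{\pm it}$ for $A=B=0$.

\begin{lem}
\label{lem:Clock}
\leavevmode
\begin{enumerate}
\item Linearly related variables have the same clocks, with the same $k^2$.
\item Two clocks $t,t'$ for $x$ with constant $\dd t'/\dd t$ coincide, and so
do their constants $A,B$.
\item If $Q$ is not an isogram, its variables are synchronous. A common clock
is given by $\dd t=i\sqrt h\,\dd z/(zr)$, and its constants are those of Lemma
\ref{lem:Discr}.
\item Let $x,y$ be synchronous and not linearly related. If one of them, say
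$y$, is an exponential, then their equation is a deltoid equation
$y+\mu/y=\nu x^{\pm1}$. Otherwise it has bidegree $(2,2)$ and all its
monomials have even total degree. In both cases the common clock is unique.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Passing from $x$ to $\kappa x$ or to $1/x$ replaces $(A,B)$ by
$(\kappa^2A,B/\kappa^2)$ or by $(B,A)$.

(2) The two right-hand sides of \eqref{eqn:Clock} differ by the factor
$\rho=(\dd t'/\dd t)^2>0$. Their middle coefficients give
$1+AB=\rho(1+A'B')$. Their discriminants as polynomials in $x^2$ give
$(1-AB)^2=\rho^2(1-A'B')^2$, so $1-AB=\rho(1-A'B')$ by positivity. Adding, we
get $\rho=1$.

(3) Differentiating \eqref{eqn:Bricard} gives $r^*\dd z/z+r\,\dd w/w=0$. So
also $\dd t=-i\sqrt h\,\dd w/(wr^*)$. Now apply Lemma \ref{lem:Discr} to
$\Delta$ and $\Delta^*$.

(4) The claims are not affected by scaling or inverting $x$ or $y$. Two
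exponentials are linearly related. If only $y$ is an exponential, we may take
$x=\sin(t+\tau)$ and $y=e^{i(t+\tau)}$. Then $y-1/y=2ix$, and
$\dd t=-i\,\dd y/y$ is determined by the variable in which the equation is
quadratic.

Otherwise we may take $x=\sn v$ and $y=\sn(v+\tau)$, where $v=t+\const$ and
possibly $k=0$. If $\tau$ is a zero or a pole of $\sn$, then $y=\pm x$ or
$y=\pm1/(kx)$. So $s=\sn^2\tau$ is finite and non-zero. The addition theorem
\cite[Ch.~XXII]{WW} says that
$(1-k^2sx^2)\,y-x\cn\tau\dn\tau=\sn\tau\cn v\dn v$. Squaring it and dividing
by $1-k^2sx^2$ yields
\begin{equation}
\label{eqn:Add}
x^2+y^2-k^2s\,x^2y^2-s=2xy\cn\tau\dn\tau .
\end{equation}
The discriminant of \eqref{eqn:Add} with respect to $y$ is
\[
4s(1-x^2)(1-k^2x^2)=4s\,(\dd x/\dd t)^2 .
\]
This is not a square in $\C(x)$, and \eqref{eqn:Add} is symmetric. Hence
\eqref{eqn:Add} is the equation of $x,y$. Its discriminant determines $\dd t$
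up to a constant factor, and (2) gives uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Normal}]
The case of an isogram is clear. Otherwise use the clock of Lemma
\ref{lem:Clock}(3). By Lemma \ref{lem:Degree}(1), $k\ne0$ exactly when $Q$ is
elliptic, and a variable is an exponential exactly when the other one is an
apex. Switching removes the reciprocals, and a complex translation of $t$
gives the normal forms. Translation by a suitable half-period changes the sign
of an amplitude. The formulas for $t_0$ follow by comparing \eqref{eqn:Add}
with \eqref{eqn:Bricard}.
\end{proof}

\section{Motion of two coupled four-bar linkages}
\label{sec:Two}

The two quadrilaterals that share a variable form the \emph{coupling} at that
variable. We state the next lemma for the coupling at $z$. By symmetry it
holds for all four couplings.

\begin{lem}
\label{lem:Coupling}
Suppose that $w_1,w_2$ are not linearly related, and let $W$ be their
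equation. Then the coupling $(Q_1,Q_2)$ is of one of the following kinds.
\begin{description}
\item[Synchronous] The variables $w_1,z,w_2$ are synchronous.
\item[Compatible] Both quadrilaterals are orthodiagonal, and $G_1=G_2$. Then
$W$ is $\nu_2H_1(w_1)=\nu_1H_2(w_2)$. Either this is a deltoid equation, or it
has bidegree $(2,2)$ and all its monomials have odd total degree.
\item[Reciprocal] Both are deltoids with apex $z$, $G_1G_2=1$, and $W$ is
$H_1(w_1)H_2(w_2)=\nu_1\nu_2$.
\item[Twisted] $F_1=F_2=\C(w_1,w_2)$ is a field of genus zero, and the curve
$W$ is not symmetric about the origin.
\item[Quartic] $W$ has degree four in $w_1$ or $w_2$, we have
$F_1F_2=\C(w_1,w_2)$, and
\begin{equation}
\label{eqn:Disjoint}
[F_1F_2:\C(z)]=[F_1:\C(z)]\,[F_2:\C(z)]>1 .
\end{equation}
\end{description}
In the last four kinds, neither quadrilateral is an isogram.
\end{lem}

\begin{proof}
If one quadrilateral is an isogram, then the other is not, and the coupling is
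synchronous by Lemma \ref{lem:Clock}(1),(3). Assume that neither is an
isogram. If $\Delta_1/\Delta_2$ is constant, the coupling is synchronous by
Lemma \ref{lem:Clock}(2),(3). Assume that it is not constant, and write the
two equations as
\[
(z,z^{-1})\,U=1=(z,z^{-1})\,V,\qquad
U=N_1\binom{w_1}{w_1^{-1}},\quad V=N_2\binom{w_2}{w_2^{-1}} .
\]

\smallskip\noindent\emph{Case 1: $U=V$.}
If $N_1$ were invertible, both $w_1$ and $w_1^{-1}$ would be linear
combinations of $w_2$ and $w_2^{-1}$. An invertible Laurent polynomial is a
monomial, so $w_1,w_2$ would be linearly related. Hence $N_1$ has rank one,
and so has $N_2$. Their columns span the same line, which means $G_1=G_2$.

Thus $H_2(w_2)=\rho H_1(w_1)$ with $\rho=\nu_2/\nu_1$. The $H_j$ are not both
monomials. If one of them is, we have a deltoid equation. If neither is, then
$\mu_2\ne\rho^2\mu_1$, since otherwise $w_2$ would be $\rho w_1$ or
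$\rho\mu_1/w_1$. So the discriminant $\rho^2H_1^2-4\mu_2$ has simple roots,
and $w_2\notin\C(w_1)$. Likewise $w_1\notin\C(w_2)$. The relation is therefore
$W$, and the coupling is compatible.

\smallskip\noindent\emph{Case 2: $U\ne V$.}
The vectors $U,V$ have the same product $1$ with $(z,z^{-1})$, so they are not
proportional. Cramer's rule gives
\begin{equation}
\label{eqn:Cramer}
z=\frac{V_2-U_2}{U_1V_2-U_2V_1}.
\end{equation}
Hence $\C(w_1,w_2)=F_1F_2=\C(z,r_1,r_2)$. The $\Delta_j$ are not both
constant. So either \eqref{eqn:Disjoint} holds, or $F_1$ and $F_2$ are the
same quadratic extension of $\C(z)$.

\smallskip\noindent\emph{Case 2a: \eqref{eqn:Disjoint} holds.}
The degree of $W$ in $w_2$ is
\[
[F_1F_2:F_1]\,[F_1:\C(w_1)]=[F_2:\C(z)]\,[F_1:\C(w_1)],
\]
and similarly in $w_1$. If one of these degrees is four, the coupling is
quartic. Suppose not, and let, say, $[F_2:\C(z)]=2$. Then $F_1=\C(w_1)$, so
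$z$ is the apex of $Q_1$. This gives $[F_1:\C(z)]=2$, and in the same way $z$
is the apex of $Q_2$. Since $U,V$ are not proportional, $G_1\ne G_2$, that is,
$G_1G_2=1$. The resulting relation $H_1H_2=\nu_1\nu_2$ has the bidegree
$(2,2)$ of $W$. The coupling is reciprocal.

\smallskip\noindent\emph{Case 2b: $F_1=F_2\ne\C(z)$.}
Then $\Delta_1/\Delta_2$ is a square in $\C(z)$. So $\Delta_1$ and $\Delta_2$
have the same non-empty set of non-zero roots. They are non-proportional
linear combinations of $z^{-2},1,z^2$. Hence each has two roots, and
$\Delta_1/\Delta_2=\const\cdot z^{\pm2}$. Thus $F_1$ has genus zero and
\[
r_1/r_2=\const\cdot z^{\pm1}.
\]
If the curve $W$ were symmetric about the origin, an automorphism of
$\C(w_1,w_2)$ would change the signs of $w_1$ and $w_2$. By
\eqref{eqn:Cramer} it would change the sign of $z$, and so it would fix $r_1$
and $r_2$. This contradicts the last formula. The coupling is twisted.
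\end{proof}

\section{Proof of the Main Theorem}
\label{sec:Proof}

\subsection{Trivial flexions}
If $\phi$ is constant and $\psi$ varies, then \eqref{eqn:Trig} forces $Y=Z=0$
and $\cos\beta=X\cos\gamma$. For $\phi=\pi$ and $\phi=0$ these are the
conditions of Section \ref{sec:Triv}. The four types there correspond to the
non-empty proper subsets of the four edges of the base. From now on the
flexion is non-trivial.

\subsection{Linearly related opposite variables}
If all $Q_j$ are isograms, switch $w_1,w_2,u$ so that they become proportional
to $z$. The polyhedron is then isogonal.

More generally, let two opposite variables be linearly related. We may assume
that $w_1=\rho w_2$. By Lemma \ref{lem:Degree}(3), either $Q_1$ and $Q_2$ are
both isograms, or this substitution identifies their equations. In the second
case they have the same clock by Lemma \ref{lem:Clock}(1),(4), so their
parameters agree as stated in Section \ref{sec:LinComp}. The same applies to
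$Q_4$ and $Q_3$. The polyhedron is a linear compound.

\emph{From now on, opposite variables are not linearly related.} Then Lemma
\ref{lem:Coupling} applies to all four couplings, and opposite couplings have
the same curve $W$. For the first three kinds, $W$ has degree at most two in
each variable and is symmetric about the origin. For the twisted kind it has
degree at most two and is not symmetric. For the quartic kind it has degree
four. So two opposite couplings are both among the first three kinds, or both
twisted, or both quartic.

\subsection{Synchronous, compatible and reciprocal couplings}
Suppose that the couplings at $z$ and $u$ are among these kinds. They cannot
be one compatible and one reciprocal, because in the reciprocal case $W$ has
bidegree $(2,2)$ and monomials of even total degree. They cannot both be
reciprocal. Indeed, comparing the two forms of $W$ would give $H_1=H_4$, and
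then $z,u$ would be linearly related. Four combinations remain.

\subsubsection{Two compatible couplings}
The equations $\nu_2H_1=\nu_1H_2$ and $\nu_3H_4=\nu_4H_3$ are proportional. So
$H_1=H_4$, $H_2=H_3$ and $\nu_1\nu_3=\nu_2\nu_4$. The polyhedron is
orthodiagonal.

\subsubsection{Two synchronous couplings}
The common clock $t$ of $w_1,w_2$ is unique, so all four variables are
synchronous. Again by uniqueness, $t$ is the clock of Lemma
\ref{lem:Clock}(3) for every $Q_j$ that is not an isogram. Hence the modulus
and the amplitudes are those of Theorem \ref{thm:Normal}.

No two isograms are adjacent. We can therefore switch so that every variable
$x$ is a multiple of $\sn(t+\tau_x)$ or of $e^{it}$, and every isogram has the
form $\ty I$. Give proportional variables the same $\tau_x$. The parameters of
each $Q_j$ can now be read off. Its shift is a difference of phases, such as
$t_1=\tau_{w_1}-\tau_z$. In a deltoid with apex $x$, the exponential
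$\rho e^{it}$ has the amplitude $\rho e^{-i\tau_x}$.

Any two exponentials are proportional, so they are not opposite. Up to
renumbering, this leaves the following words:
\begin{itemize}
\item no exponential: $\ty{EEEE}$, $\ty{EIEE}$, $\ty{EIEI}$, and the same with
$\ty C$ for $\ty E$;
\item one exponential $w_1$: $\ty{DCCD}$, $\ty{DICD}$;
\item two exponentials $w_1,u$: $\ty{DCD'I}$, $\ty{DID'I}$.
\end{itemize}
Their parameters satisfy the conditions of Sections \ref{sec:Equi} and
\ref{sec:LinConj} and of the chimeras 1--4.

\subsubsection{A compatible and a synchronous coupling}
\label{sec:CompSync}
Let $(Q_1,Q_2)$ be the compatible one. By the parity statements in Lemmas
\ref{lem:Clock}(4) and \ref{lem:Coupling}, $W$ is a deltoid equation. After
renumbering and switching, $H_2=w_2$ and $W$ is
\begin{equation}
\label{eqn:WDelt}
w_1+\mu_1/w_1=(\nu_1/\nu_2)\,w_2 .
\end{equation}
Since $Q_2$ is not an isogram, $G_1=G_2$ is not a monomial. So $(Q_1,Q_2)$ is
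$\ty O\bar{\ty D}'$ with $\lambda_1=\lambda_2$.

On the clock of $w_1,u,w_2$, we may take $w_1$ to be a multiple of $e^{it}$,
and then $w_2$ is a sine. After switching, $u$ is a sine or a multiple of
$e^{it}$. So $(Q_3,Q_4)$ is $\ty{ID}$, $\ty{D'I}$, or $\ty{CD}$ with
$p_3=p_4$. Eliminating $u$ gives $w_1+\mu/w_1=\nu w_2$, where $(\mu,\nu)$ is,
respectively,
\[
(\mu_4,\ \kappa_3\nu_4),\qquad
(\lambda_3/\kappa_4^2,\ \nu_3/\kappa_4),\qquad
(\mu_4e^{-2it_3},\ 2iq_4e^{-it_3}/q_3).
\]
Comparison with \eqref{eqn:WDelt} yields the chimeras 5--7.

\subsubsection{A reciprocal and a synchronous coupling}
Let $(Q_1,Q_2)$ be $\ty D\bar{\ty D}$. The equation $H_1H_2=\nu_1\nu_2$ has
five terms, so $k\ne0$ in \eqref{eqn:Add}. Hence each of $Q_3,Q_4$ is elliptic
or an isogram.

Suppose that one of them, say $Q_4$, is an isogram. Substituting its linear
relation in $W$ shows that $Q_3$ is orthodiagonal with $H_3=H_2$. Then the
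coupling at $w_2$ is compatible and the coupling at $w_1$ is synchronous. This
is the case of Section \ref{sec:CompSync}.

Otherwise both are elliptic, with $M_3=M_4$ and $p_3=p_4$. The functions
$x=w_1/q_4$ and $y=w_2/q_3$ satisfy \eqref{eqn:Add} with $\tau=t_3-t_4$. That
equation has the product form only if $k^2s^2=1$, and then it reads
\[
(x-s/x)(y-s/y)=-2s\cn\tau\dn\tau .
\]
Comparing it with $H_1H_2=\nu_1\nu_2$ gives the chimera 8. Here $M_3<1$
because $s=-\mu_1/q_4^2$ is real.

\subsection{Twisted couplings}
It remains to treat polyhedra in which every coupling is twisted or quartic.
If two opposite couplings are twisted, then $F_j=F$ for all $j$. So
$[F:\C(x)]\le2$ for every variable $x$, and all four couplings are twisted. We
show that this is impossible.

Let $\epsilon_j$ be the automorphism of $F=F_j$ that changes the signs of both
variables of $Q_j$. The four $\epsilon_j$ are distinct, because no
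automorphism changes the signs of two opposite variables. The product
$\epsilon_j\epsilon_{j+1}$ fixes a variable, so it has order two.

Since $F$ has genus zero, its automorphism group is $\mathrm{PGL}_2(\C)$. The
involutions in this group are represented by traceless matrices. These form a
three-dimensional space with the non-degenerate form
$(L,L')\mapsto\operatorname{tr}LL'$. Both $\epsilon_2$ and $\epsilon_4$ are
orthogonal to the plane spanned by $\epsilon_1$ and $\epsilon_3$. So
$\epsilon_2=\epsilon_4$, a contradiction.

\subsection{Quartic couplings}
Now all four couplings are quartic, and $F=\C(w_1,w_2)=\C(z,u)$. Put
$n_j=[F:F_j]$. If $Q_j$ and $Q_l$ share the variable $x$, then
\eqref{eqn:Disjoint} gives
\[
n_j=[F_l:\C(x)]\le2,\qquad n_jn_l=[F:\C(x)]>1 .
\]
In particular, the two degrees of the equation of $Q_l$ are $n_{l-1}$ and
$n_{l+1}$. They are not both $1$, since $Q_l$ is not an isogram. Hence at most
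one $n_j$ equals $1$.

\subsubsection{One degree equals one}
Let $n_1=1$. Then $Q_2$ and $Q_4$ are deltoids with apices $w_2$ and $u$,
while $Q_1$ and $Q_3$ have bidegree $(2,2)$. Switch so that
$z+\lambda/z=\nu_2w_2$ and $w_1+\mu/w_1=\nu_4u$.

The involution of $F$ over $F_3$ fixes $u$ and $w_2$. It moves $z$ and $w_1$,
because opposite variables generate $F$. So it sends $(z,w_1)$ to
$(\lambda/z,\mu/w_1)$. This substitution must preserve the equation of $Q_1$,
whence $d_1=\lambda\mu a_1$ and $\mu c_1=\lambda b_1$. In particular $Q_1$ is
not conic, so it is elliptic. Its equation can now be written as
\[
1-m_+\Bigl(z+\frac\lambda z\Bigr)\Bigl(w_1+\frac\mu{w_1}\Bigr)
=m_-\Bigl(z-\frac\lambda z\Bigr)\Bigl(w_1-\frac\mu{w_1}\Bigr).
\]
Squaring gives \eqref{eqn:Landen}. This relation has bidegree $(2,2)$, since
$m_+^2-m_-^2=a_1b_1/\mu\ne0$. So it is the equation of $Q_3$, and the
polyhedron is a Landen chimera.

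\subsubsection{All degrees equal two}
\label{sec:Last}
We show that this case does not occur. Each $Q_j$ is now conic or elliptic.
Let $\Sigma$ be the compact Riemann surface with function field $F$, and let
$g$ be its genus. Let $\iota_j$ be the involution of $F$ over $F_j$, and put
$\Sigma_j=\Sigma/\iota_j$. We use two classical facts \cite[Ch.~V]{FK}. If
$g\ge2$, then $\Sigma$ has finitely many automorphisms. For a finite group
$\Gamma$ of automorphisms with quotient of genus $g'$, the Riemann--Hurwitz
formula reads
\begin{equation}
\label{eqn:RH}
2g-2=|\Gamma|\,(2g'-2)+\sum_{f\in\Gamma\setminus\{1\}}|\operatorname{Fix}f| .
\end{equation}

The involutions $\iota_j$ and $\iota_{j+1}$ commute, since they generate the
Galois group of a biquadratic extension. So $\iota_2$ and $\iota_4$ act on
$\Sigma_1$, as the deck transformations of $z$ and $w_1$, and they preserve
the branch set $S$ of $\Sigma\to\Sigma_1$. Since $F=F_1(\sqrt{\Delta_2(z)})$,
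the set $S$ consists of the points where $\Delta_2(z)$ has odd order. These
are the two points over each non-zero root of $\Delta_2$ that is not a root of
$\Delta_1$. The roots come in pairs $\pm z$, so $|S|\in\{0,4,8\}$. Moreover,
$S$ contains no fixed point of $\iota_2$ and, by symmetry, none of $\iota_4$.

\smallskip\noindent\emph{Step 1: all $Q_j$ are elliptic.}
Suppose that $Q_1$ is conic, and switch so that $a=0$. Then $\Sigma_1$ is a
sphere, so $S$ is not empty. The equation $bz^2+cw_1^2+d=zw_1$ shows that the
two deck transformations are the linear maps
\[
(z,w_1)\mapsto(z,\ z/c-w_1),\qquad (z,w_1)\mapsto(w_1/b-z,\ w_1).
\]
Their product has determinant $1$ and trace $1/(bc)-2$. The constant term of
$\Delta_1$ is $1-4bc=h>0$, so this trace lies outside $[-2,2]$. Hence the
origin is the only point of $\C^2$ with a finite orbit. But $S$ is finite and
invariant, and on it $z$ and $w_1$ are finite with $z\ne0$. This is a
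contradiction.

\smallskip\noindent\emph{Step 2: $\iota_2$ and $\iota_4$ commute on
$\Sigma_1$.}
Now $\Delta_1$ and $\Delta_2$ have four roots each and are not proportional,
so $S$ is not empty. All $\Sigma_j$ are tori. By \eqref{eqn:RH}, every
$\iota_j$ has $2g-2=|S|$ fixed points on $\Sigma$.

On the torus $\Sigma_1$, both $\iota_2$ and $\iota_4$ have the form
$t\mapsto\const-t$. The group they generate consists of translations and of
conjugates of the two generators. It therefore acts freely on $S$. If $|S|=4$,
it has order at most four and is abelian.

If $|S|=8$, then $g=5$, and a standard count applies. On $\Sigma$, the
involutions $\iota_2,\iota_4$ generate a finite dihedral group, of order $2n$
say. It contains $n$ reflections, each with eight fixed points. So
\eqref{eqn:RH} gives $8\ge-4n+8n$. Hence $n\le2$, and the group is again
abelian.

\smallskip\noindent\emph{Step 3: all $Q_j$ are orthodiagonal.}
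By Step 2, $\iota_4$ fixes $\iota_2(w_1)$ as well as $w_1$. Vieta's formulas
for $Q_1$ give
\[
w_1\cdot\iota_2(w_1)=\frac{bz^2+d}{az^2+c},\qquad
z+\iota_4(z)=\frac{w_1}{aw_1^2+b}\ne0 .
\]
If $ad\ne bc$, the first formula shows that $\iota_4$ fixes $z^2$. Since
$\iota_4(z)\ne z$, this contradicts the second formula.

\smallskip\noindent\emph{Step 4: the contradiction.}
By \eqref{eqn:Ortho} we have $\iota_4(z)=\lambda_1/z$ and
$\iota_3(z)=\lambda_2/z$. These involutions commute, so
$\lambda_2=\pm\lambda_1$. The coupling is not compatible, so
$\lambda_2=-\lambda_1$ and $G_1^2-G_2^2=4\lambda_1$. Therefore
\[
\Delta_1^*(w_1)=1-\frac{4\lambda_1H_1^2}{\nu_1^2}
=1-\frac{4\lambda_1}{G_1^2}=\frac{G_2^2}{G_1^2},
\qquad\text{and likewise}\qquad \Delta_2^*(w_2)=\frac{G_1^2}{G_2^2}.
\]
Together with the same argument at $u$, this gives the two relations
\[
\Delta_1^*(w_1)\Delta_2^*(w_2)=1,\qquad \Delta_4^*(w_1)\Delta_3^*(w_2)=1 .
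\]
Both have the bidegree $(4,4)$ of $W$, so they are proportional. Their
coefficients at $w_2^2$ show that $\Delta_1^*/\Delta_4^*$ is constant. Hence
$F_1=F_4=F$, contrary to $n_1=2$.

This completes the proof of the Main Theorem. \qed

\end{document}
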